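\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Help or Be Caught]{Help or Be Caught: Which Decisions Can Be Safely Delegated to an Untrusted AI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A designer consults an AI that knows how outcomes depend on covariates but may be misaligned. The designer can check its advice against a private sample, and wants the AI either to do as well as a given class of decision rules or to be caught. We determine when this is possible, for arbitrary actions, outcomes, bounded payoffs and communication protocols. The loss that a misaligned AI can hide equals the limiting amount by which the best in-sample payoff of the class can exceed the best true payoff, and a one-message audit traces the efficient frontier. In prediction problems this loss takes only the values $0,\frac12,\frac23,\dots,1$, and it is zero exactly when the class has finite Natarajan dimension. As a result, some problems that the designer cannot solve alone with any amount of data can be safely delegated to an AI that may be hostile.
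\end{abstract}

\maketitle

\section{Introduction}

An AI may come to know which patients benefit from a treatment long before its users could learn this from data. It may also pursue objectives that differ from theirs. \citet{FL} study a designer who faces both possibilities and can compare the AI's report only with aggregate statistics. In their binary treatment problem, every gain from an aligned AI is paid for by a loss from a misaligned one.

In practice the designer can do more. They can collect individual outcomes, keep them from the AI, and question it. This raises two questions. For which decision problems does such an audit remove the tradeoff? And does an AI that must be audited ever let the designer do something that they could not have done with data alone? We answer both, for arbitrary actions, outcomes and bounded payoffs.

To see the difficulty, suppose that a treatment helps 40\% of patients and harms the rest, and that the AI has their full medical records. If it recommends treating the wrong patients, a small trial exposes the mistake. But suppose it reports that the records predict nothing, so that no one should be treated. This might be true. It might also be that the records identify exactly who benefits. A trial in which no two patients have the same record can look the same in the two cases. Harmful advice is thus easy to detect, while good advice that has been withheld may be impossible to detect.

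Section \ref{sec:model} sets up the model. The designer has the aggregate information of \citet{FL}, together with a private sample. They hold the AI to a \emph{standard}, which is a class of decision rules whose best member the advice should match. After communicating with the AI in any way they like, they adopt a rule or dismiss the AI. \emph{Reliance} is the probability that an aligned AI can avoid dismissal. \emph{Hidden loss} is the largest expected shortfall from the standard that any AI can cause without being dismissed. Section \ref{sec:benchmark} describes the frontier between the two in the treatment problem.

Section \ref{sec:general} solves the general problem. The frontier is determined by one number, which we call \emph{optimism}: the amount by which the best rule in the standard, chosen with hindsight on a large sample, can appear to beat the true optimum. A designer who relies fully on the AI must accept a hidden loss equal to optimism, and need accept no more. It suffices to ask the AI for a rule and adopt it unless its in-sample regret is too large. We then express optimism through a combinatorial dimension of the standard, which also controls the required sample size. This yields closed forms for all problems with finitely many actions and for all prediction problems.

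Section \ref{sec:unlearnable} turns to the second question. With binary outcomes and actions, the problems that can be safely delegated are those that can be learned, and the AI can only save data. In general this is false. We give prediction problems in which a designer acting alone can lose 99\% of the attainable payoff however large the sample. With an untrusted AI and $n$ observations, the same designer has hidden loss of order $\sqrt{(\ln n)/n}$ and almost never dismisses an aligned AI. No assumption is made about the true distribution.

\section{Related Literature}

\textbf{Algorithmic Oversight.} We take the all-knowing AI and the designer's aggregate information from \citet{FL}, who name general states and payoffs as a question for future work. Our model departs from theirs in giving the designer individual data, commitment, and the option to dismiss the AI. We also measure loss against what was attainable under the true distribution, where they use payoff levels. \citet{DS} find the optimal response to an adviser who is truthful with known probability and whose information structure is known. \citet{CGP} screen an AI with imperfect recall through simulated tasks. Strategic underperformance by language models is documented by \citet{vdW}, and \citet{BKM} design incentives against it. Our guarantees assume nothing about the AI's preferences.

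\textbf{Verification of Learning.} The closest work is on PAC verification, introduced by \citet{GRSY}. Our notion of safe delegation is theirs, with a prover who knows the distribution and with the adopted rule allowed to lie outside the standard. For binary classes of VC dimension $d$, learning takes order $d$ observations and \citet{MS} show that verification takes at least order $\sqrt d$. The same binary classes are therefore verifiable and learnable. These papers note that unbounded gaps arise under strong assumptions on the distribution, such as that some rule is perfect. \citet{BDF} relate verification to a form of identity testing. To our knowledge, no earlier work characterizes verifiability for general payoffs, finds the exact loss when verification fails, or separates verifiability from learnability without distributional assumptions.

In multiclass prediction, \citet{BCDMY} show that the dimension of \citet{DSS} characterizes learnability and that the dimension of \citet{Nat} does not. We show that Natarajan's dimension characterizes safe delegation, and our separation uses their counterexample. For learnable classes, \citet{Cohen} show that the Natarajan dimension governs the leading term of the agnostic sample complexity.

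\textbf{Methodology.} \citet{MMW} observe that the empirical optimum is biased upward, that the bias falls with the sample size, and that it can be used to bound the suboptimality of a proposed solution. Our audit uses their statistic. \citet{SSSS} use a birthday argument to show that this bias vanishes in every learnable problem. Our lower bound adapts that argument to a strategic adviser. Our covering lemma extends the method of counting shattered sets that \citet{AHHM} use for partial concept classes. \citet{Aiyer} obtain exact scales for learning in terms of the fat-shattering dimension, and the box dimensions in Section \ref{sec:closed} appear in list learning \citep{CP}.

\section{Model}\label{sec:model}

\subsection{Environment}
Let $\X$, $\Y$ and $\A$ be arbitrary nonempty sets of covariate values, outcomes and actions. The designer's payoff is $u:\A\times\Y\to[0,1]$. To avoid measure theory, $\Delta(\cdot)$ denotes the finitely supported distributions, with no bound on the size of the support. For $p\in\Delta(\Y)$ let
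\[v(p)=\max_{a\in\A}\sum_y p(y)u(a,y),\]
where we assume that the maximum is attained.

A \emph{rule} is a map $f:\X\to\A$. Its payoff under $P\in\Delta(\X\times\Y)$ is $U(f,P)=\E_P[u(f(X),Y)]$. The designer's \emph{standard} is a nonempty set $\cH$ of rules. We write
\[V(P)=\max_f U(f,P)=\E_P\big[v(P(\cdot\mid X))\big],\qquad W(P)=\sup_{h\in\cH}U(h,P).\]
An aligned AI can deliver $V(P)$. The designer wants to be assured of $W(P)\le V(P)$.

\begin{example}
The standard might consist of all rules that use a given list of attributes, of all linear scores, or of all rules. If $\X$ is a singleton and $\cH$ contains every rule, the model is a general statistical decision problem with observations in $\Y$ and decisions in $\A$. In particular, a designer who must adopt a rule from a given class is covered by treating those rules as the actions and the pairs $(x,y)$ as the outcomes.
\end{example}

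\subsection{The Designer's Information}
Aggregate information $I$ consists of a finite partition of $\X$ into \emph{subgroups} $g$, a finite partition of $\Y$ into \emph{categories} $c$, subgroup probabilities $\mu_0(g)>0$, and conditional category probabilities $p_g(c)$. A distribution $P$ is \emph{admissible} if $P(g\times c)=\mu_0(g)p_g(c)$ for all $g$ and $c$. The set of admissible distributions is $\mathcal P(I)$. We call $I$ \emph{trivial} if there is one subgroup and one category, so that every distribution is admissible.

The true distribution $P^*$ is admissible, and the AI knows it. The designer knows its covariate marginal $\mu$ and privately observes $n\ge1$ independent draws from it. We write $\widehat P_n$ for the empirical distribution of $n$ draws. The sample size may be as large as the designer likes, but it does not depend on $\mu$. This captures settings in which possible records can far outnumber observed patients.

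\subsection{Delegation with an Audit}
A \emph{protocol} $M$ consists of a sample size $n$, a nonempty set $\Sigma$ of strategies for the AI, and a map
\[\Delta(\X)\times\Sigma\times(\X\times\Y)^n\to\Delta\big(\A^{\X}\cup\{\text{dismiss}\}\big).\]
Given $\mu$, the AI's strategy and the sample, the designer either adopts a rule $f$ or dismisses the AI. A strategy is a complete contingent plan, so the definition includes dialogues with many rounds in which the designer reveals parts of the sample. A protocol is \emph{unaided} if $\Sigma$ is a singleton.

\subsection{Reliance and Hidden Loss}
The \emph{reliance} and \emph{hidden loss} of a protocol are
\begin{align*}
q(M)&=\inf_{P^*\in\mathcal P(I)}\ \sup_{\sigma\in\Sigma}\ \Pr(\text{adopt}),\\
\ell(M)&=\sup_{P^*\in\mathcal P(I)}\ \sup_{\sigma\in\Sigma}\ \E\Big[\one\{\text{adopt}\}\,\big(W(P^*)-U(f,P^*)\big)_+\Big].
\end{align*}
Hidden loss ranges over all strategies, so it covers aligned, partially aligned and hostile AIs. It does not count dismissals. No protocol can force an AI to help, and the question is whether a failure to help can go unnoticed.

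\begin{definition}[Efficient Frontier]
Let $C(I)$ be the closure of the set of pairs $(\ell(M),q(M))$ over all protocols, with any sample size. The \emph{efficient frontier} consists of the undominated points of $C(I)$, where lower $\ell$ and higher $q$ are preferred. The problem is \emph{safely delegable} if $(0,1)\in C(I)$. It is \emph{learnable} if $(0,1)$ can be approached by unaided protocols.
\end{definition}

For $b>0$, let $F(b)$ be the line segment from the \emph{distrust point} $(0,0)$ to the \emph{trust point} $(b,1)$. Let $F(0)=\{(0,1)\}$.

\section{Benchmark Case: The Treatment Problem}\label{sec:benchmark}

We begin with the problem of \citet{FL}, in their units. Here $\A=\Y=\{0,1\}$. Treatment pays $1$ if $y=1$ and $-1$ if $y=0$, and no treatment pays $0$. Replacing $u$ by $(u+1)/2$ puts this in our model and halves every loss.

\begin{proposition}\label{prop:treatment}
In the treatment problem:
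\begin{itemize}
\item[(a)] Suppose that $I$ gives the success rate $p_g$ of each subgroup, each subgroup is infinite, and $\cH$ contains every rule. Then the frontier is $F(b)$ with $b=\sum_g\mu_0(g)\min\{p_g,1-p_g\}$.
\item[(b)] If $\cH$ has finite VC dimension, the frontier is $F(0)$ for every $I$.
\item[(c)] If $\cH$ has infinite VC dimension and $I$ is trivial, the frontier is $F(1/2)$.
\end{itemize}
\end{proposition}

The number in (a) is the full information payoff minus the payoff from acting on $I$ alone. So when the standard is unrestricted, a misaligned AI can conceal the entire value of its knowledge from any audit. Parts (b) and (c) restate, with an exact constant, what is known about binary verification. They suggest that safe delegation is all or nothing and coincides with learnability. Neither conclusion holds in general.

\section{General Case}\label{sec:general}

Section \ref{sec:prelim} defines optimism and the audit. Section \ref{sec:frontier} gives the frontier, and Sections \ref{sec:dimension} and \ref{sec:closed} compute it. Section \ref{sec:approach} outlines the proofs.

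\subsection{Preliminaries}\label{sec:prelim}

\begin{definition}[Optimism]
Let
\[B_n=\sup_{P\in\mathcal P(I)}\Big(\E_P\big[W(\widehat P_n)\big]-V(P)\Big)_+ .\]
This sequence is nonincreasing (Lemma \ref{lem:mono}). The \emph{optimism} of the problem is $B=\lim_n B_n$.
\end{definition}

Optimism concerns only the value of the empirical optimum. It can be zero even though the rule attaining that optimum performs very badly out of sample.

\begin{definition}[Regret Audit]
In the \emph{regret audit} with threshold $\theta$ and weight $q_0\in[0,1]$, the AI names a rule $f$. If
\[W(\widehat P_n)-U(f,\widehat P_n)\le\theta,\]
the designer adopts $f$ with probability $q_0$. In all other events they dismiss the AI.
\end{definition}

\subsection{The Efficient Frontier}\label{sec:frontier}

\begin{theorem}\label{thm:frontier}
For every decision problem, standard and aggregate information, the efficient frontier is $F(B)$. More precisely:
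\begin{itemize}
\item[(a)] Every protocol, with any sample size, satisfies $\ell(M)\ge B\,q(M)$.
\item[(b)] Let $b\ge B_n$ and $\tau>0$. The regret audit with $n$ observations, threshold $b+\tau$ and weight $q_0$ satisfies
\[q(M)\ge q_0\big(1-e^{-n\tau^2/2}\big),\qquad \ell(M)\le q_0\big(b+\tau+n^{-1/2}\big).\]
The AI secures this adoption probability by naming an optimal rule for $P^*$.
\end{itemize}
In particular, a problem is safely delegable if and only if $B=0$.
\end{theorem}

The regret audit asks for no explanation and does not use $\mu$. By (a), neither further questioning nor knowledge of $\mu$ can move the frontier. Consider a designer who assigns probability $\alpha$ to misalignment, values the use of an aligned AI at $w>0$, and maximizes $(1-\alpha)wq-\alpha\ell$. They choose the trust point if $\alpha<w/(w+B)$ and the distrust point if $\alpha>w/(w+B)$.

The theorem also identifies what the designer must be able to do alone.

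\begin{corollary}\label{cor:value}
A problem is safely delegable if and only if there are real-valued functions $\widehat V_n$ of the sample such that
\[\sup_{P\in\mathcal P(I)}\E_P\Big[\operatorname{dist}\big(\widehat V_n,[W(P),V(P)]\big)\Big]\to0 .\]
\end{corollary}

The designer must be able to estimate how much is attainable. They need not be able to find a rule that attains it.

\subsection{A Combinatorial Formula}\label{sec:dimension}
From here on $I$ is trivial. Aggregate information can only lower $B_n$, so the upper bounds below hold for every $I$.

\begin{definition}[Prospects]
A \emph{prospect} is a triple $(x,p,t)$, where $x\in\X$, $p\in\Delta(\Y)$, and $t$ assigns a target payoff $t(y)\in[0,1]$ to each $y$ in the support of $p$. Its \emph{premium} is $\E_p[t]-v(p)$. The standard \emph{shatters} a sequence of prospects $(x_i,p_i,t_i)_{i\le d}$ if for every choice of $y_i\in\operatorname{supp}p_i$ there is an $h\in\cH$ with
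\[u(h(x_i),y_i)\ge t_i(y_i)\quad\text{for all }i\le d.\]
For $\gamma\ge0$, let $d_\gamma$ be the supremum of the lengths of shattered sequences in which every premium exceeds $\gamma$. Let $\Gamma=\inf\{\gamma\ge0:d_\gamma<\infty\}$.
\end{definition}

A shattered sequence is a set of places where knowledge can be hidden. Someone who knows the outcomes can meet every target with one rule from the standard. Someone who knows only the distributions $p_i$ falls short, on average, by at least the premium.

We also need the optimism of the problem without covariates. Let $\widehat p_k$ be the empirical distribution of $k$ draws from $p$, and let
\[\beta_k=\sup_{p\in\Delta(\Y)}\big(\E[v(\widehat p_k)]-v(p)\big),\qquad\beta=\lim_k\beta_k.\]
We have $\beta=0$ whenever the functions $u(a,\cdot)$ obey a law of large numbers that is uniform in $a$ and $p$. This holds if $\A$ or $\Y$ is finite, and for posted prices and prediction.

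\begin{theorem}\label{thm:dimension}
Optimism satisfies $\Gamma\le B\le\Gamma+\beta$. If $\beta=0$, the efficient frontier is therefore $F(\Gamma)$, and the problem is safely delegable if and only if $d_\gamma<\infty$ for all $\gamma>0$. Moreover, for every $\gamma\ge0$:
\begin{itemize}
\item[(a)] For every integer $d$ with $1\le d\le d_\gamma$, every protocol with $n$ observations has
\[\ell(M)\ge\gamma\,q(M)-3n^2/d.\]
\item[(b)] If $d_\gamma<\infty$, then for all $n,k\ge1$,
\[B_n\le\gamma+\beta_k+3(k+1)\ln(n+1)\sqrt{\frac{d_\gamma+1}{n}}.\]
\end{itemize}
\end{theorem}

Suppose that $\beta=0$ and that reliance is close to one. Holding hidden loss below $\gamma$ by a fixed margin takes at least order $\sqrt{d_\gamma}$ observations. Holding it within a fixed margin above $\gamma$ takes at most order $d_\gamma$, up to logarithms. The same scale $\gamma$ appears in both bounds, which is why the formula for the frontier is exact.

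\subsection{Closed Forms}\label{sec:closed}
For $\mathbf x=(x_1,\dots,x_d)$, write $\cH|_{\mathbf x}=\{(h(x_1),\dots,h(x_d)):h\in\cH\}$. Entries of $\mathbf x$ may repeat. A nonempty finite menu $S\subseteq\A$ is \emph{free} if for every $d$ there is an $\mathbf x\in\X^d$ with $S^d\subseteq\cH|_{\mathbf x}$. Its \emph{value of foresight} is
\[\rho(S)=\sup_{p\in\Delta(\Y)}\Big(\E_p\big[\max_{a\in S}u(a,Y)\big]-v(p)\Big).\]

A \emph{prediction problem} has $\A=\Y$, possibly infinite, and $u(a,y)=\one\{a=y\}$. Let $N_k$ be the supremum of those $d$ for which some $\cH|_{\mathbf x}$ contains a product $S_1\times\dots\times S_d$ of $k$-element sets. Then $N_1=\infty$, $N_k$ is nonincreasing in $k$, and $N_2$ is the \emph{Natarajan dimension}.

\begin{theorem}\label{thm:closed}
\leavevmode
\begin{itemize}
\item[(a)] If $\A$ is finite, then $B=\max\{\rho(S)_+:S\text{ is free}\}$.
\item[(b)] In a prediction problem, $B=1-1/\kappa$, where $\kappa=\sup\{k:N_k=\infty\}$ and $1/\infty=0$. In particular, the problem is safely delegable if and only if $\cH$ has finite Natarajan dimension.
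\end{itemize}
\end{theorem}

Thus hidden loss rises in jumps as the standard becomes more demanding.

\begin{example}
There are three drugs, and exactly one works for each patient. Covariates lie in $\mathbb R^m$. If the standard consists of the rules that choose the drug with the highest linear score, with a fixed order for breaking ties, then $B=0$. If it consists of all rules that use at most two of the drugs, then $B=1/2$. If it consists of all rules, then $B=2/3$. No standard gives any other value.
\end{example}

\subsection{Proof Approach}\label{sec:approach}
The proofs have three main steps.

\textbf{1) What the audit catches.} In expectation, the in-sample regret of a rule is at least its true shortfall from the standard. For an optimal rule it is at most $B_n$. In-sample regret is concentrated around its mean, whatever the size of $\cH$. A threshold just above $B_n$ therefore clears an aligned AI and catches larger shortfalls.

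\textbf{2) What no protocol catches.} Let Nature draw a very large sample from some $P$ and make its empirical distribution the truth. Let the AI behave as it would if the truth were $P$. The designer's much smaller sample looks like a sample from $P$, so the AI is retained. But the apparent gain from fitting the large sample is now a real gain, and the designer forgoes it. A small perturbation makes the construction agree exactly with $\mu$ and $I$.

\textbf{3) From optimism to shattering.} Attach to each sampled covariate a list of $k$ possible outcomes. If no long sequence of prospects is shattered, the payoffs of all rules on these lists can be bounded from above, at most sample points, by a small number of \emph{envelopes} that have premium at most $\gamma$ everywhere. The envelopes need not be payoffs of rules. They bound how well the standard can fit the sample without telling the designer how to act, and this leaves room for delegation to succeed where learning fails.

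\section{Delegating What Cannot Be Learned}\label{sec:unlearnable}

For prediction problems, a direct argument gives a better rate than Theorem \ref{thm:dimension}. The bound does not depend on the number of outcomes.

\begin{proposition}\label{prop:rate}
In a prediction problem with Natarajan dimension at most $d$, where $d\ge1$, we have $B_n\le11\sqrt{d\ln n/n}$ for all $n\ge3$.
\end{proposition}

Every learnable problem is safely delegable, since the designer can ignore the AI. The converse fails by as much as it could.

\begin{theorem}\label{thm:separation}
For every integer $r\ge1$ there is a prediction problem in which:
\begin{itemize}
\item[(a)] Every unaided protocol, with any sample size, has $\ell(M)\ge(1-2^{-r})\,q(M)$.
\item[(b)] For every $n\ge3$, a regret audit with $n$ observations has
\[q(M)\ge1-\frac1n,\qquad \ell(M)\le14\sqrt{\frac{r\ln n}{n}}.\]
\end{itemize}
\end{theorem}

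Taking $r=7$ gives the example in the introduction. The problems are built from the class of \citet{BCDMY}, which rests on a geometric construction of \citet{JS}. They are not meant to describe a particular application. They show that the need to audit an AI does not confine it to tasks that its auditor could have performed with more data.

\section{Conclusion}

A decision problem can be safely delegated exactly when its optimism is zero, and otherwise optimism is the loss that a fully relied-upon AI can hide. Several questions remain. First, our bounds on sample size leave a gap between $\sqrt{d_\gamma}$ and $d_\gamma$. In binary verification both orders occur, up to logarithms \citep{GRSY,MS}, so a sharper answer will need more than this dimension. Second, we ignore computation, while the regret audit requires optimizing over the standard on the sample. Third, our designer observes a random sample and has only aggregate prior information. A designer who can choose whom to test, or who has structural knowledge of the distribution, may be able to delegate more.

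\appendix

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$, and let $\|P-Q\|=\sup_E|P(E)-Q(E)|$ be total variation distance. The laws of $n$ independent draws satisfy $\|P^n-Q^n\|\le n\|P-Q\|$. Since $u\in[0,1]$, each $U(f,\cdot)$ is linear and $1$-Lipschitz, so $W$ is convex and $1$-Lipschitz.

\begin{lemma}\label{lem:mono}
For every $P$, $\E_P[W(\widehat P_n)]$ is nonincreasing in $n$ and is at least $W(P)$. Hence $B_n$ is nonincreasing, and so is $\beta_k$.
\end{lemma}

\begin{proof}
The distribution $\widehat P_{n+1}$ is the average of the $n+1$ empirical distributions that omit one observation, and $\E[\widehat P_n]=P$. Apply Jensen's inequality to $W$. The same argument applies to $v$.
\end{proof}

We use two standard inequalities \citep[see][]{BLM} and two results on prediction.

\begin{fact}[Bounded differences]\label{fact:bd}
Suppose $R$ is a function of $n$ independent variables and changes by at most $2/n$ when one of them changes. Then $\operatorname{Var}R\le1/n$ and $\Pr(R>\E R+\tau)\le e^{-n\tau^2/2}$.
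\end{fact}

\begin{fact}[Maximal inequality]\label{fact:max}
If each of $Z_1,\dots,Z_K$ is an average of $n$ independent $[0,1]$-valued variables, then $\E\max_j(Z_j-\E Z_j)\le\sqrt{\ln K/(2n)}$.
\end{fact}

\begin{fact}[\citealp{Nat}; Lemma 29.4 of \citealp{SB}]\label{fact:nat}
A set of functions from $[s]$ to $[k]$ with Natarajan dimension at most $d$ has at most $s^dk^{2d}$ elements.
\end{fact}

A \emph{pseudo-cube} of dimension $D$ is a finite nonempty set $K$ of words of length $D$ such that, for every $w\in K$ and $i\in[D]$, some word in $K$ differs from $w$ in coordinate $i$ and nowhere else.

\begin{fact}[Theorem 2 of \citealp{BCDMY}]\label{fact:ds}
There is a class $\cH_0\subseteq\Y_0^{\X}$ of Natarajan dimension $1$ such that, for arbitrarily large $D$, there is an $\mathbf x\in\X^D$ for which $\cH_0|_{\mathbf x}$ contains a pseudo-cube of dimension $D$.
\end{fact}

\section{Proofs of Theorem \ref{thm:frontier} and Corollary \ref{cor:value}}

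\subsection{The regret audit}
Fix an admissible $P^*$ and a named rule $f$, and let $R=W(\widehat P_n)-U(f,\widehat P_n)$. Fact \ref{fact:bd} applies to $R$.

If $f$ is optimal for $P^*$, then $\E R=\E[W(\widehat P_n)]-V(P^*)\le b$. So $R\le b+\tau$ with probability at least $1-e^{-n\tau^2/2}$, which gives the bound on reliance.

For any $f$, Lemma \ref{lem:mono} gives $W(P^*)-U(f,P^*)\le\E R$. On the event $R\le b+\tau$ we have $\E R\le b+\tau+|R-\E R|$. Hence
\[\one\{R\le b+\tau\}\big(W(P^*)-U(f,P^*)\big)_+\le b+\tau+|R-\E R|.\]
Since $\E|R-\E R|\le n^{-1/2}$, taking expectations and multiplying by $q_0$ proves part (b).

\subsection{Concealment}
The next lemma gives the lower bounds in both Theorem \ref{thm:frontier} and Theorem \ref{thm:dimension}.

\begin{lemma}\label{lem:conceal}
Fix $x_1,\dots,x_N\in\X$ and $p_1,\dots,p_N\in\Delta(\Y)$. Let $Y_i\sim p_i$ be independent, and define
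\[P=\frac1N\sum_i\delta_{x_i}\otimes p_i,\qquad Q=\frac1N\sum_i\delta_{(x_i,Y_i)},\qquad G=\E[W(Q)]-\frac1N\sum_iv(p_i).\]
Let $\widetilde P$ be admissible. Let $\widetilde Q$ be an admissible distribution that depends on $(Y_i)$ and always has the same covariate marginal as $\widetilde P$. Put $\zeta=\|P-\widetilde P\|+\E\|Q-\widetilde Q\|$. Then every protocol with $n$ observations satisfies
\[\ell(M)\ge q(M)\,G-\frac{3n^2}{N}-(n+2)\zeta.\]
\end{lemma}

\begin{proof}
We have $G\le1$, and we may assume $G>0$. Let $\widetilde\mu$ be the common marginal. Fix $\eps>0$ and a strategy $\sigma$ that leads to adoption with probability at least $q(M)-\eps$ when the truth is $\widetilde P$.

Draw independent uniform indices $J_1,\dots,J_n\in[N]$, independently of $(Y_i)$. Run the protocol with marginal $\widetilde\mu$, strategy $\sigma$ and sample $(x_{J_t},Y_{J_t})_{t\le n}$. Let $\pi$ be the probability of adoption in this experiment, and let
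\[L=\E\big[\one\{\text{adopt}\}(W(Q)-U(f,Q))_+\big].\]

Given $(Y_i)$, the sample has law $Q^n$. Replacing this law by $\widetilde Q^n$ changes the conditional expected loss by at most $n\|Q-\widetilde Q\|$. Replacing $Q$ by $\widetilde Q$ in the shortfall changes it by at most $2\|Q-\widetilde Q\|$. After both replacements it is at most $\ell(M)$, because $\widetilde Q$ is admissible with marginal $\widetilde\mu$. Thus
\begin{equation}\label{eq:one}
\ell(M)\ge L-(n+2)\,\E\|Q-\widetilde Q\|.
\end{equation}

A sample from $P^n$ can be generated from the same indices by drawing a fresh outcome from $p_{J_t}$ for each $t$. Given distinct indices, the two samples have the same law. Some index repeats with probability at most $n^2/(2N)$, so
\begin{equation}\label{eq:two}
\pi\ge q(M)-\eps-n\|P-\widetilde P\|-\frac{n^2}{2N}.
\end{equation}

Finally, form $Q'$ from $Q$ by independently redrawing $Y_i$ for each $i\in\{J_1,\dots,J_n\}$. Then $\|Q-Q'\|\le n/N$. Also, $Q'$ has the same law as $Q$ and is independent of the sample and of the protocol's outcome. For each fixed $f$, $\E[U(f,Q')]=U(f,P)\le\frac1N\sum_iv(p_i)$. Therefore
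\begin{equation}\label{eq:three}
L\ge\E\big[\one\{\text{adopt}\}(W(Q')-U(f,Q'))\big]-\frac{2n}N\ge\pi G-\frac{2n}N.
\end{equation}
Combine \eqref{eq:one}--\eqref{eq:three}, use $n^2/2+2n\le3n^2$, and let $\eps\to0$.
\end{proof}

\subsection{Matching the aggregate information}
Choose an outcome $y_c$ in each category $c$. Let $Q$ be any distribution that gives positive probability to every subgroup. Write $\bar p_g(c)=Q(Y\in c\mid X\in g)$, and let $\eta\in[0,1]$ be the smallest number such that $(1-\eta)\bar p_g(c)\le p_g(c)$ for all $g,c$.

Define $\Phi(Q)$ as follows. It gives $x\in g$ the probability $\mu_0(g)Q(X=x\mid X\in g)$. Given $x$, the outcome has distribution
\[(1-\eta)\,Q(\cdot\mid x)+\sum_c\big(p_g(c)-(1-\eta)\bar p_g(c)\big)\,\delta_{y_c}.\]
Then $\Phi(Q)$ is admissible, its covariate marginal depends only on that of $Q$, and
\begin{equation}\label{eq:repair}
\|\Phi(Q)-Q\|\le\eta+\sum_g|Q(X\in g)-\mu_0(g)|.
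\end{equation}
The right side depends only on the cell probabilities $Q(g\times c)$. It tends to zero as these tend to $\mu_0(g)p_g(c)$, provided that $Q(g\times c)=0$ whenever $p_g(c)=0$.

\subsection{Completing the proof of Theorem \ref{thm:frontier}}
For part (a), we may assume $B>0$. Fix a protocol with $n$ observations. For each $N$, choose an admissible $P_N$ with
\[\E_{P_N}[W(\widehat P_N)]-V(P_N)\ge B-1/N.\]
Draw $x_1,\dots,x_N$ independently from its covariate marginal, set $p_i=P_N(\cdot\mid x_i)$, and define $P$, $Q$ and $G$ as in Lemma \ref{lem:conceal}. If every subgroup contains some $x_i$, take $\widetilde P=\Phi(P)$ and $\widetilde Q=\Phi(Q)$. These have the same covariate marginal because $P$ and $Q$ do. Otherwise take $\widetilde P=\widetilde Q=P_N$.

The lemma applies to each realization of $(x_i)$, and we average its conclusion. Unconditionally, $Q$ is the empirical distribution of $N$ draws from $P_N$, and $\E[v(p_i)]=V(P_N)$. So $\E G\ge B-1/N$.

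Each of $P(g\times c)$ and $Q(g\times c)$ is an average of $N$ independent $[0,1]$-valued variables with mean $\mu_0(g)p_g(c)$. It is zero when this mean is zero, and it converges to the mean in probability by Chebyshev's inequality. By \eqref{eq:repair} and boundedness of total variation, $\E\zeta\to0$. Letting $N\to\infty$ gives $\ell(M)\ge B\,q(M)$.

It remains to identify the frontier. Take $b=B_n$ and $\tau=n^{-1/4}$ in (b). Together with (a), this shows that $(Bq_0,q_0)\in C(I)$ for every $q_0\in[0,1]$. By (a), every $(\ell,q)\in C(I)$ has $\ell\ge Bq$. The undominated points are therefore exactly $F(B)$. \qed

\subsection{Proof of Corollary \ref{cor:value}}
If the problem is safely delegable, then $B_n\to0$. Take $\widehat V_n=W(\widehat P_n)$. Its mean lies in $[W(P),V(P)+B_n]$ and its variance is at most $1/n$, so it has the required property.

Conversely, let $\eps_n$ be the supremum in the corollary plus $n^{-1/2}$, and suppose $\eps_n\to0$. Let the AI name a rule $f$, and adopt it if and only if $\widehat V_n-U(f,\widehat P_n)\le\sqrt{\eps_n}$. The variable
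\[Z=\operatorname{dist}\big(\widehat V_n,[W(P^*),V(P^*)]\big)+|U(f,\widehat P_n)-U(f,P^*)|\]
has mean at most $\eps_n$. If $f$ is optimal, then $\widehat V_n-U(f,\widehat P_n)\le Z$, so reliance is at least $1-\sqrt{\eps_n}$ by Markov's inequality. For any $f$, adoption implies $W(P^*)-U(f,P^*)\le\sqrt{\eps_n}+Z$. So hidden loss is at most $\sqrt{\eps_n}+\eps_n$. \qed

\section{Proof of Theorem \ref{thm:dimension}}

\subsection{A covering lemma}
Let $\Lambda$ be a finite set of \emph{labels}. For each $i\in[n]$ and $\lambda\in\Lambda$, fix a set $\cH_{i,\lambda}\subseteq\cH$. We say that its members \emph{carry} $\lambda$ at $i$. For each $i$, fix at most $J$ nonempty subsets of $\Lambda$, each of size at most $k$, and call them \emph{forbidden at $i$}.

A \emph{pattern} consists of a set $T\subseteq[n]$ and, for each $i\in T$, a set $S_i$ forbidden at $i$. A set $\G\subseteq\cH$ \emph{realizes} the pattern if
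\[\G\cap\bigcap_{i\in T}\cH_{i,\lambda_i}\neq\varnothing\quad\text{for every }(\lambda_i)\in\prod_{i\in T}S_i.\]
The empty pattern is realized exactly by the nonempty sets.

\begin{lemma}\label{lem:cover}
Suppose that $\cH$ realizes no pattern with $|T|>d$, and let $m=(k+1)d\ln(1+nJ)$. There is a collection of at most $(1+n|\Lambda|)^m$ profiles $(C_1,\dots,C_n)$ of subsets of $\Lambda$ such that:
\begin{itemize}
\item[(i)] In every profile, no subset of $C_i$ is forbidden at $i$.
\item[(ii)] For every $h\in\cH$ there is a profile such that, for all but at most $m$ indices $i$, every label that $h$ carries at $i$ lies in $C_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\le n+1$, let $w_i(\G)$ be the number of patterns with $T\subseteq\{i,\dots,n\}$ that $\G$ realizes. Then $w_{i+1}(\G)\le w_i(\G)$, $w_{n+1}(\G)=1$ for nonempty $\G$, and
\[w_1(\cH)\le\sum_{j\le d}\binom njJ^j\le(1+nJ)^d.\]
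Let $\theta=k/(k+1)$ and define
\[C_i(\G)=\big\{\lambda:\ w_{i+1}(\G\cap\cH_{i,\lambda})>\theta\,w_i(\G)\big\}.\]

We first show that no subset of $C_i(\G)$ is forbidden at $i$. Let $S$ be forbidden at $i$. For a pattern $\pi$ on $\{i+1,\dots,n\}$, let $\nu(\pi)$ count the $\lambda\in S$ for which $\G\cap\cH_{i,\lambda}$ realizes $\pi$. If $\nu(\pi)\ge1$, then $\G$ realizes $\pi$. If $\nu(\pi)=|S|$, then $\G$ also realizes the pattern obtained from $\pi$ by adding $S$ at index $i$. Hence
\[w_i(\G)\ge\sum_\pi\big(\one\{\nu(\pi)\ge1\}+\one\{\nu(\pi)=|S|\}\big).\]
Since $\theta\ge1/2$ and $\theta|S|\ge|S|-1$, each $\nu(\pi)$ is at most $\theta|S|$ times the corresponding summand. Therefore
\[\sum_{\lambda\in S}w_{i+1}(\G\cap\cH_{i,\lambda})=\sum_\pi\nu(\pi)\le\theta|S|\,w_i(\G),\]
and some $\lambda\in S$ lies outside $C_i(\G)$.

Now fix $h\in\cH$ and set $\G_1=\cH$. For $i=1,\dots,n$, set $C_i=C_i(\G_i)$. If $h$ carries a label outside $C_i$ at $i$, choose one such label $\lambda$, \emph{record} the pair $(i,\lambda)$, and set $\G_{i+1}=\G_i\cap\cH_{i,\lambda}$. Otherwise set $\G_{i+1}=\G_i$.

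Every $\G_i$ contains $h$. The sequence $w_i(\G_i)$ is nonincreasing and ends at $1$, and each record multiplies it by at most $\theta$. Since $\ln(1/\theta)\ge1/(k+1)$, there are at most $m$ records. This gives (ii). The set of records determines the sets $\G_i$, and so it determines the profile. There are at most $(1+n|\Lambda|)^m$ sets of at most $m$ records.
\end{proof}

\subsection{The upper bound}
We prove (b). Write $d=d_\gamma$ and $\xi=(k+1)\ln(n+1)\sqrt{(d+1)/n}$. Since $B_n\le1$, we may assume $\xi<1$, which implies $n\ge2$ and $k\le n$.

Fix $P$ and generate a sample from it in two stages. First draw covariates $x_1,\dots,x_n$, and for each $i$ draw a list $y_{i1},\dots,y_{ik}$ independently from $P(\cdot\mid x_i)$. Then draw independent uniform indices $j_i\in[k]$, and take the sample $(x_i,y_{ij_i})_{i\le n}$. Let $\widehat p^{\,i}$ be the empirical distribution of the $i$-th list. We condition on the first stage.

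Let $\Lambda=[k]\times\{0,\frac1n,\dots,1\}$, and let $h$ carry $(j,z)$ at $i$ if $u(h(x_i),y_{ij})\ge z$. Forbid at $i$ every set $\{(1,z_1),\dots,(k,z_k)\}$ with
\[\frac1k\sum_jz_j>v(\widehat p^{\,i})+\gamma.\]
We may take $J=(n+1)^k$.

A set forbidden at $i$ defines the prospect $(x_i,\widehat p^{\,i},t)$ with $t(y)=\max\{z_j:y_{ij}=y\}$, whose premium exceeds $\gamma$. If $\cH$ realizes a pattern, then it shatters the corresponding prospects: given an outcome $y$ at index $i$, select a label that attains this maximum. So $\cH$ realizes no pattern with $|T|>d$. Lemma \ref{lem:cover} applies, with
\[m\le(k+1)^2d\ln(n+1),\qquad\ln(1+n|\Lambda|)\le3\ln(n+1).\]

For each profile define envelopes $e_i:[k]\to[0,1]$. If $C_i$ contains $(j,0)$ for every $j$, let $e_i(j)=\max\{z:(j,z)\in C_i\}$. Otherwise let $e_i\equiv0$. By (i) in the first case, and trivially in the second,
\[\frac1k\sum_je_i(j)\le v(\widehat p^{\,i})+\gamma.\]
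If every label that $h$ carries at $i$ lies in $C_i$, then the first case applies and $u(h(x_i),y_{ij})\le e_i(j)+1/n$ for all $j$. By (ii),
\[W(\widehat P_n)\le\max_{\text{profiles}}\ \frac1n\sum_ie_i(j_i)+\frac{m+1}n.\]
Apply Fact \ref{fact:max} to the second stage. Then average over the first stage, using $\E[v(\widehat p^{\,i})]\le V(P)+\beta_k$ and the bounds on $m$ and $|\Lambda|$. We obtain
\[\E[W(\widehat P_n)]-V(P)\le\gamma+\beta_k+\sqrt{3/2}\;\xi+\xi^2+\frac1n.\]
Since $\xi^2\le\xi$ and $1/n\le\xi/2$, the last three terms sum to at most $3\xi$.

\subsection{The lower bound and the formula}
For (a), take $d$ shattered prospects $(x_i,p_i,t_i)$ with premiums above $\gamma$. Apply Lemma \ref{lem:conceal} with $N=d$, $\widetilde P=P$ and $\widetilde Q=Q$, which is allowed because $I$ is trivial. Shattering gives $W(Q)\ge\frac1d\sum_it_i(Y_i)$, so $G>\gamma$. This proves (a).

If $0\le\gamma<\Gamma$, then $d_\gamma=\infty$, and (a) gives $\ell(M)\ge\gamma\,q(M)$ for every protocol. Since $(B,1)\in C(I)$, we get $B\ge\gamma$. If $\gamma>\Gamma$, then $d_\gamma<\infty$, because $d_\gamma$ is nonincreasing in $\gamma$. Letting $n\to\infty$ and then $k\to\infty$ in (b) gives $B\le\gamma+\beta$. Hence $\Gamma\le B\le\Gamma+\beta$. \qed

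\section{Proofs of Theorem \ref{thm:closed} and Proposition \ref{prop:treatment}}

\subsection{Finitely many actions}
Every singleton $\{h(x)\}$ with $h\in\cH$ is free, so $\rho^*=\max\{\rho(S)_+:S\text{ is free}\}$ is well defined.

Let $S$ be free, let $p\in\Delta(\Y)$, and put $t(y)=\max_{a\in S}u(a,y)$. If $S^d\subseteq\cH|_{\mathbf x}$, then $\cH$ shatters the prospects $(x_i,p,t)_{i\le d}$. Hence $B\ge\Gamma\ge\rho^*$.

For the reverse inequality, consider each nonempty menu $S$ that is not free. Let $d(S)<\infty$ be the largest length, possibly zero, of an $\mathbf x$ with $S^{d(S)}\subseteq\cH|_{\mathbf x}$. Let $d=\sum_Sd(S)$.

Fix $P$, condition on the sampled covariates $x_1,\dots,x_n$, and let $p_i=P(\cdot\mid x_i)$. Take $\Lambda=\A$, let $h$ carry the single label $h(x_i)$ at $i$, and forbid every nonempty menu that is not free. A realized pattern uses each such $S$ at most $d(S)$ times. So Lemma \ref{lem:cover} applies with this $d$, $k=|\A|$ and $J=2^{|\A|}$.

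In each profile, $C_i$ is empty or free. Let $e_i(y)=\max_{a\in C_i}u(a,y)$, with $e_i\equiv0$ if $C_i$ is empty. Then $\E_{p_i}[e_i]\le v(p_i)+\rho^*$. By (ii) and Fact \ref{fact:max}, followed by averaging over the covariates,
\[\E[W(\widehat P_n)]-V(P)\le\rho^*+\frac mn+\sqrt{\frac{m\ln(1+n|\A|)}{2n}}.\]
Here $m=O(\ln n)$ does not depend on $P$. So $B\le\rho^*$.

\subsection{Prediction}
Here $v(p)=\max_yp(y)$. Thus $\beta_k\le\sup_p\E\|\widehat p_k-p\|_2\le k^{-1/2}$, and Theorem \ref{thm:dimension} gives $B=\Gamma$.

Suppose $S_1\times\dots\times S_d\subseteq\cH|_{\mathbf x}$ with $|S_i|=k$. Let $p_i$ be uniform on $S_i$ and let $t_i\equiv1$. These prospects are shattered and have premium $1-1/k$. So $N_k=\infty$ implies $\Gamma\ge1-1/k$, and hence $\Gamma\ge1-1/\kappa$. This settles the case $\kappa=\infty$.

Let $\kappa<\infty$ and $\gamma=1-1/\kappa$. Consider shattered prospects with premiums above $\gamma$, and let $S_i=\{y\in\operatorname{supp}p_i:t_i(y)>0\}$. Each $S_i$ is nonempty, and
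\[\gamma<\E_{p_i}[t_i]-v(p_i)\le p_i(S_i)\Big(1-\frac1{|S_i|}\Big)\le1-\frac1{|S_i|}.\]
So $|S_i|\ge\kappa+1$. A positive target is met only by a correct prediction, so shattering implies $\prod_iS_i\subseteq\cH|_{\mathbf x}$. Thus $d_\gamma\le N_{\kappa+1}<\infty$, and $\Gamma\le\gamma$. \qed

\subsection{Proof of Proposition \ref{prop:treatment}}
We compute $B$ in the original units and apply Theorem \ref{thm:frontier}.

For (a), $W(\widehat P_n)$ lies between zero and the fraction of successes in the sample, whose mean is $\sum_g\mu_0(g)p_g$. Acting on subgroups alone shows that $V(P)\ge\sum_g\mu_0(g)(2p_g-1)_+$. Since $p-(2p-1)_+=\min\{p,1-p\}$, we have $B_n\le b$.

Now let $X$ be uniform on $K$ values within each subgroup, and let $Y$ be independent of $X$ given the subgroup. The bound on $V(P)$ holds with equality. With probability at least $1-n^2/(2K)$ the sampled covariates are distinct, and then $W(\widehat P_n)$ equals the fraction of successes. Letting $K\to\infty$ gives $B_n=b$.

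For (b) and (c), the menu $\{0,1\}$ is free exactly when the VC dimension is infinite. Its value of foresight is $\max_p\min\{p,1-p\}=1/2$, while $\rho(S)\le0$ for singletons. Apply Theorem \ref{thm:closed}(a), and recall for (b) that aggregate information can only lower $B$. \qed

\section{Proofs of Proposition \ref{prop:rate} and Theorem \ref{thm:separation}}

\subsection{Proof of Proposition \ref{prop:rate}}
Fix $P$ and an integer $1\le s\le n$. Let $\pi_s$ be the probability that some $h\in\cH$ correctly predicts all of $s$ independent draws from $P$. We bound $\pi_s$ from both sides.

Some $h\in\cH$ correctly predicts $nW(\widehat P_n)$ of the $n$ sample points. Choose $s$ sample points uniformly without replacement. Given the sample, they all lie in this set with probability at least $(W(\widehat P_n)-s/n)_+^s$. Unconditionally they are independent draws from $P$. By Jensen's inequality,
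\begin{equation}\label{eq:low}
\pi_s\ge\big(\E[W(\widehat P_n)]-s/n\big)_+^s.
\end{equation}

For the upper bound, draw $x_1,\dots,x_s$ and let $v_i=\max_yP(y\mid x_i)$. Divide $[0,1)$ into half-open intervals, one of length $P(y\mid x_i)$ for each $y$. Draw $\omega_i$ uniformly from $[0,1)$ and $j_i$ uniformly from $\{0,\dots,s-1\}$, all independently. Let $y_i$ be the outcome whose interval contains $(j_i+\omega_i)/s$. Then $y_i\sim P(\cdot\mid x_i)$.

Condition on all $x_i$ and $\omega_i$. The $y_i$ are independent. Each takes at most $s$ values, and each value has probability at most $v_i+1/s$. Consider the possible words $(y_1,\dots,y_s)$ that lie in $\cH|_{\mathbf x}$. After we number the values in each coordinate, they form a set of functions from $[s]$ to $[s]$ with Natarajan dimension at most $d$. By Fact \ref{fact:nat} there are at most $s^{3d}$ of them, and each has probability at most $\prod_i(v_i+1/s)$. The $v_i$ are independent with mean $V(P)$, so
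\begin{equation}\label{eq:up}
\pi_s\le s^{3d}\big(V(P)+1/s\big)^s.
\end{equation}

Together, \eqref{eq:low} and \eqref{eq:up} give
\[\E[W(\widehat P_n)]\le\frac sn+s^{3d/s}\Big(V(P)+\frac1s\Big).\]
Let $\eps=\sqrt{d\ln n/n}$. We may assume $\eps\le1/3$, and we take $s=\lceil\eps n\rceil\le n$. Then $s/n\le2\eps$, $1/s\le\eps$, and $s^{3d/s}\le e^{3\eps}\le1+6\eps\le3$. The right side is therefore at most $V(P)+11\eps$. \qed

\subsection{Proof of Theorem \ref{thm:separation}}
Let $\cH_0$ be as in Fact \ref{fact:ds}. Take $\A=\Y=\Y_0^r$ and
\[\cH=\big\{x\mapsto(h_1(x),\dots,h_r(x)):\ h_1,\dots,h_r\in\cH_0\big\}.\]

For (b), we show that $\cH$ has Natarajan dimension at most $r$. Suppose that $\cH|_{\mathbf x}$ contains a product of $r+1$ two-element sets. The two elements of each set differ in some component, and some component serves for two of the sets. Projecting on that component and those two coordinates shows that $\cH_0$ has Natarajan dimension at least $2$, a contradiction.

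By Proposition \ref{prop:rate}, we may apply Theorem \ref{thm:frontier}(b) with $b=11\sqrt{r\ln n/n}$, $\tau=\sqrt{2\ln n/n}$ and $q_0=1$. This gives (b), because $11+\sqrt2+1<14$.

For (a), fix an unaided protocol with $n$ observations. Take a pseudo-cube $K\subseteq\cH_0|_{\mathbf x}$ of dimension $D$. Draw $r$ words independently and uniformly from $K$, and let $y_i\in\Y_0^r$ list their $i$-th letters. Let the truth be
\[P^*=\frac1D\sum_{i\le D}\delta_{(x_i,y_i)}.\]
Then $W(P^*)=1$, and the covariate marginal does not depend on the words. Given all $y_j$ with $j\ne i$, the $r$ components of $y_i$ are independent, and each is uniform on at least two values by the pseudo-cube property. So no value of $y_i$ has conditional probability above $2^{-r}$.

Generate the sample from independent uniform indices in $[D]$. Condition on these indices, the sampled outcomes, and the protocol's decision to adopt a rule $f$. The decision depends on the words only through the sampled outcomes. Hence $f(x_i)=y_i$ with conditional probability at most $2^{-r}$ at each unsampled index $i$, and the conditional expectation of $U(f,P^*)$ is at most $2^{-r}+n/D$. Adoption has probability at least $q(M)$, so
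\[\ell(M)\ge(1-2^{-r})\,q(M)-n/D.\]
Since $D$ can be arbitrarily large, (a) follows. \qed

\begin{thebibliography}{99}

\bibitem[Aiyer et al.(2026)]{Aiyer} Aiyer, S., Y. Mansour, S. Moran, H. Shao, and T. Waknine (2026). Scale-sensitive shattering: Learnability and evaluability at optimal scale. arXiv:2605.13684.

\bibitem[Alon et al.(2021)]{AHHM} Alon, N., S. Hanneke, R. Holzman, and S. Moran (2021). A theory of PAC learnability of partial concept classes. \emph{IEEE Symposium on Foundations of Computer Science}.

\bibitem[Bergemann et al.(2026)]{BKM} Bergemann, D., A. Koh, and S. Morris (2026). Mechanism design for alignment and control. arXiv:2609.01595.

\bibitem[Boucheron et al.(2013)]{BLM} Boucheron, S., G. Lugosi, and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Brukhim et al.(2022)]{BCDMY} Brukhim, N., D. Carmon, I. Dinur, S. Moran, and A. Yehudayoff (2022). A characterization of multiclass learnability. \emph{IEEE Symposium on Foundations of Computer Science}. arXiv:2203.01550.

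\bibitem[Bun et al.(2026)]{BDF} Bun, M., R. Desai, and R. Ferreira Pinto Jr. (2026). Testing distributions against bounded distinguishers. arXiv:2607.15645.

\bibitem[Charikar and Pabbaraju(2023)]{CP} Charikar, M., and C. Pabbaraju (2023). A characterization of list learnability. \emph{ACM Symposium on Theory of Computing}.

\bibitem[Chen et al.(2024)]{CGP} Chen, E., A. Ghersengorin, and S. Petersen (2024). Imperfect recall and AI delegation. Working paper.

\bibitem[Cohen et al.(2025)]{Cohen} Cohen, A., L. Erez, S. Hanneke, T. Koren, Y. Mansour, S. Moran, and Q. Zhang (2025). Sample complexity of agnostic multiclass classification: Natarajan dimension strikes back. arXiv:2511.12659.

\bibitem[Daniely and Shalev-Shwartz(2014)]{DSS} Daniely, A., and S. Shalev-Shwartz (2014). Optimal learners for multiclass problems. \emph{Conference on Learning Theory}.

\bibitem[Dworczak and Smolin(2026)]{DS} Dworczak, P., and A. Smolin (2026). Robust trust. arXiv:2602.09490.

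\bibitem[Fudenberg and Liang(2025)]{FL} Fudenberg, D., and A. Liang (2025). Friend or foe: Delegating to an AI whose alignment is unknown. arXiv:2509.14396.

\bibitem[Goldwasser et al.(2021)]{GRSY} Goldwasser, S., G. N. Rothblum, J. Shafer, and A. Yehudayoff (2021). Interactive proofs for verifying machine learning. \emph{Innovations in Theoretical Computer Science}.

\bibitem[Januszkiewicz and \'Swi\c{a}tkowski(2003)]{JS} Januszkiewicz, T., and J. \'Swi\c{a}tkowski (2003). Hyperbolic Coxeter groups of large dimension. \emph{Commentarii Mathematici Helvetici} 78, 555--583.

\bibitem[Mak et al.(1999)]{MMW} Mak, W.-K., D. P. Morton, and R. K. Wood (1999). Monte Carlo bounding techniques for determining solution quality in stochastic programs. \emph{Operations Research Letters} 24, 47--56.

\bibitem[Mutreja and Shafer(2023)]{MS} Mutreja, S., and J. Shafer (2023). PAC verification of statistical algorithms. \emph{Conference on Learning Theory}. arXiv:2211.17096.

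\bibitem[Natarajan(1989)]{Nat} Natarajan, B. K. (1989). On learning sets and functions. \emph{Machine Learning} 4, 67--97.

\bibitem[Shalev-Shwartz and Ben-David(2014)]{SB} Shalev-Shwartz, S., and S. Ben-David (2014). \emph{Understanding Machine Learning}. Cambridge University Press.

\bibitem[Shalev-Shwartz et al.(2010)]{SSSS} Shalev-Shwartz, S., O. Shamir, N. Srebro, and K. Sridharan (2010). Learnability, stability and uniform convergence. \emph{Journal of Machine Learning Research} 11, 2635--2670.

\bibitem[van der Weij et al.(2024)]{vdW} van der Weij, T., F. Hofst\"atter, O. Jaffe, S. F. Brown, and F. R. Ward (2024). AI sandbagging: Language models can strategically underperform on evaluations. arXiv:2406.07358.

\end{thebibliography}

\end{document}
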